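\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\pc}{\textit{PC}}
\newcommand{\sd}{\textit{SD}}

\title{A Short Proof that Efficiency and Strategyproofness Conflict under Pairwise Comparison Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social decision scheme (SDS) turns the voters' rankings of $m$ alternatives into a lottery. Under the pairwise comparison (\pc) extension, a voter favors whichever of two lotteries has the better chance of producing the better alternative. Brandt, Lederer, and Suksompong proved that no anonymous and neutral SDS is both \pc-efficient and \pc-strategyproof when $m\geq4$ and there are $n\geq3$ voters, $n\notin\{4,6\}$. We give a short, self-contained proof that treats odd and even $n$ together and also covers $n=6$. One further inequality removes neutrality from the theorem, as these authors conjectured. We also shorten their proof that Condorcet-consistency rules out \pc-strategyproofness.
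\end{abstract}

\noindent\textbf{JEL Classification Code:} D7

\section{Introduction}

A voting rule should give voters no reason to misreport their preferences. By the theorem of \citet{Gib73} and \citet{Sat75}, a deterministic rule with at least three possible winners achieves this only if it is dictatorial. \emph{Social decision schemes (SDSs)}, which return lotteries, leave more room, and how much depends on the way voters compare lotteries. Under \emph{stochastic dominance (\sd)}, the uniform random dictatorship is the only anonymous, efficient, and strategyproof SDS for strict preferences over at least three alternatives \citep{Gib77}.

The \emph{pairwise comparison (\pc)} extension, an instance of the skew-symmetric bilinear utilities of \citet{Fis82}, refines \sd{} to a complete relation. This makes strategyproofness easier to satisfy and efficiency harder. For voters who may report ties, \citet{ABBB18} showed that the two \pc{} axioms conflict for anonymous and neutral SDSs, and \citet{BBEG18} obtained a stronger impossibility by computer. The case of strict preferences was posed by \citet{Bra17} and settled by \citet[Theorem~2]{BLS23}, henceforth BLS.\footnote{Statement numbers refer to the arXiv version of BLS. Their third impossibility concerns participation, has a brief proof, and is not discussed here.} Their proof, the only one we know of, has two stages: the axioms force the SDS to elect any alternative that a majority ranks first, and no efficient SDS with this property is strategyproof. Each stage is argued separately for odd and even numbers of voters, by following several indexed families of profiles.

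We keep the two stages and give one short argument for each. For $m\geq4$ alternatives and $n\geq 3$ voters, we prove the following.
\begin{itemize}
\item Condorcet-consistency excludes \pc-strategyproofness if $n$ is odd (Theorem~\ref{thm:cc}). BLS show this for odd $n\geq5$. Here it serves as a warm-up and is not used later.
\item Anonymity, neutrality, and \pc-efficiency exclude \pc-strategyproofness if $n\neq4$ (Theorem~\ref{thm:main}). This is the main theorem of BLS, extended to $n=6$.
\item The second statement holds without neutrality (Theorem~\ref{thm:anon}), which confirms the conjecture in Remark~1 of BLS.
\end{itemize}

Two ideas account for the savings. First, \pc{} preferences on three alternatives have a utility representation, as noted by \citet{BB20}. Hence, as long as only three alternatives receive probability, a group of like-minded voters can be treated as a single voter. Second, BLS compute the outcomes at two profiles in which none of four alternatives is Pareto-dominated. We instead compute two outcomes at which Pareto-dominance leaves a plain three-alternative cycle, and carry a single equation over to one undominated profile.

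Besides the two-stage plan, we take several ingredients from BLS: most of the rankings in our profiles, the probability shifts of Section~\ref{sec:eff}, the form of the two inequalities that close the proof of Lemma~\ref{lem:awp}, and the routine arguments about outcomes supported on one or two alternatives. Their Lemma~3 is a precursor of our Lemma~\ref{lem:sp}\emph{(ii)}: it records only on which side of $1$ the utility in \eqref{eq:u} lies. Everything needed for the three theorems is proved below.

\section{The Model}

Fix a set $N$ of $n$ voters and a set $A$ of $m$ alternatives. A \emph{profile} $R$ assigns to each voter a strict ranking of $A$. We write rankings as words, best alternative first. A \emph{lottery} is a probability distribution on $A$, and we identify $x\in A$ with the lottery that selects $x$ for sure. An \emph{SDS} $f$ maps each profile $R$ to a lottery $f(R)$.

\subsection{Fairness and Decisiveness}

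An SDS is \emph{anonymous} if permuting the voters never changes the outcome, and \emph{neutral} if permuting the alternatives permutes the outcome in the same way. It has the \emph{absolute winner property} if $f(R)=x$ whenever more than $n/2$ voters rank $x$ first. It is \emph{Condorcet-consistent} if $f(R)=x$ whenever $x$ is a \emph{Condorcet winner}, i.e., beats each other alternative by a strict majority.

\subsection{Preferences over Lotteries}

For a ranking $\succ$ and lotteries $p$ and $q$, let
\[
\phi_\succ(p,q)=\sum_{x\succ y}\bigl(p(x)q(y)-q(x)p(y)\bigr).
\]
A voter with ranking $\succ$ \emph{weakly prefers} $p$ to $q$ if $\phi_\succ(p,q)\geq0$, and \emph{strictly prefers} $p$ if $\phi_\succ(p,q)>0$. The function $\phi_\succ$ is bilinear and skew-symmetric, and
\begin{equation}\label{eq:deg}
\phi_\succ(x,q)=q(\{y: x\succ y\})-q(\{y: y\succ x\}).
\end{equation}
If $p$ and $q$ are supported on three alternatives $x\succ y\succ z$, expanding shows that
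$\phi_\succ(p,q)=(1-p(z))(1-q(x))-(1-q(z))(1-p(x))$. On such lotteries the voter's preference is therefore represented by the utility
\begin{equation}\label{eq:u}
u_{xyz}(p)=\frac{1-p(z)}{1-p(x)}\in[0,\infty],
\end{equation}
where $1/0=\infty$. In particular, it is transitive there. On two alternatives, the voter simply wants more probability on the better one.

\subsection{Efficiency}\label{sec:eff}

A lottery \emph{dominates} another if all voters weakly prefer it and some voter strictly prefers it. An SDS is \emph{\pc-efficient} if its outcome is never dominated.

We construct dominating lotteries as in Lemma~4 of BLS. Let $q(x)>0$ and let $\epsilon>0$ be small. The \emph{shift} $x\to y$ moves probability $\epsilon/(q(x)+q(y))$ from $x$ to $y$. If $B$ is the set of alternatives strictly between $x$ and $y$ in $\succ$, then by \eqref{eq:deg} the shift changes $\phi_\succ(\cdot,q)$ by
\begin{equation}\label{eq:shift}
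\pm\,\epsilon\Bigl(1+\frac{2q(B)}{q(x)+q(y)}\Bigr),
\end{equation}
with the plus sign exactly if $y\succ x$. We call this the voter's \emph{gain}. If $q'$ arises from $q$ by two simultaneous shifts with the same $\epsilon$, then $\phi_\succ(q',q)$ is the sum of the two gains. A single shift shows that a \pc-efficient SDS gives probability $0$ to $x$ if some $y$ \emph{Pareto-dominates} $x$, i.e., if all voters rank $y$ above $x$.

\subsection{Incentive-Compatibility}

An SDS $f$ is \emph{\pc-strategyproof} if $\phi_\succ(f(R),f(R'))\geq0$ whenever $R$ and $R'$ differ only in the report of one voter, whose ranking in $R$ is $\succ$. Otherwise it is \emph{\pc-manipulable}.

\begin{lemma}\label{lem:sp}
Let $f$ be \pc-strategyproof, and let some voters change their reports one at a time, leading from $R$ to $R'$.
\begin{enumerate}
\item[(i)] If $f(R)=x$ and each of these voters ranks $x$ last in $R$ or first in $R'$, then $f(R')=x$.
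\item[(ii)] If these voters have the same ranking in $R$ and all outcomes from $f(R)$ to $f(R')$ are supported on the same three alternatives, then these voters weakly prefer $f(R)$ to $f(R')$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)} By \eqref{eq:deg}, a voter's last alternative is strictly worse than every other lottery, and his first is strictly better. The first voter to move the outcome away from $x$ could thus manipulate, either by making his change or by undoing it.
\emph{(ii)} No step increases the voters' common utility \eqref{eq:u}.
\end{proof}

If $m=4$ and $f$ is \pc-efficient, the support condition in \emph{(ii)} holds whenever some $y$ Pareto-dominates some $x$ in both $R$ and $R'$, since it then does so along the way.

\section{Results}

\subsection{Condorcet-Consistency}

The rankings that drive the main proof are easiest to see with three voters.

\begin{theorem}\label{thm:cc}
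If $m\geq4$ and $n\geq3$ is odd, no SDS is both Condorcet-consistent and \pc-strategyproof.
\end{theorem}
\begin{proof}
Suppose $f$ is both. Voter~1 reports $adbc$ and voter~3 reports $cadb$. Let $p$ and $q$ be the outcomes when voter~2 reports $bcad$ and $bdca$, respectively. These three voters rank the set $Z$ of remaining alternatives at the bottom. All other voters form pairs with opposite rankings and so do not affect Condorcet winners.

In the first profile, voters 1, 2, and 3 can make $b$, $c$, and $a$, respectively, the Condorcet winner by moving it to the top. In the second, they can do so with $d$, $c$, and $a$. By \eqref{eq:deg}, strategyproofness yields
\begin{align*}
p(a)+p(d)&\geq p(c)+p(Z), & q(a)&\geq q(b)+q(c)+q(Z),\\
p(b)&\geq p(a)+p(d)+p(Z), & q(b)+q(d)&\geq q(a)+q(Z),\\
p(c)&\geq p(d)+p(b)+p(Z), & q(c)&\geq q(d)+q(b)+q(Z).
\end{align*}
Summing each column gives $p(d)=p(Z)=q(b)=q(Z)=0$ and equality throughout. Hence $p=\frac13(a+b+c)$ and $q=\frac13(a+c+d)$. Since $\phi_{bdca}(p,q)=\frac19$, voter~2 can manipulate in the second profile.
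\end{proof}

\subsection{\pc-Efficiency}

From now on we may assume $A=\{a,b,c,d\}$. Indeed, let all voters rank any further alternatives at the bottom in a fixed order. A \pc-efficient SDS gives these alternatives probability $0$, and the induced SDS on $\{a,b,c,d\}$ inherits each axiom used below.

Let $k=\lfloor(n-1)/2\rfloor\geq 1$, so that $n-k$ is the size of a smallest strict majority. Split the voters into blocks $I$, $J$, and $K$ with
\[
|I|=|K|=k\qquad\text{and}\qquad |J|=n-2k\in\{1,2\}.
\]
A triple of rankings denotes the profile in which $I$, $J$, and $K$ report these rankings, in this order.

\begin{lemma}\label{lem:awp}
If $m\geq4$, $n\geq3$, and $n\neq4$, no SDS with the absolute winner property is both \pc-efficient and \pc-strategyproof.
\end{lemma}
\begin{proof}
Suppose $f$ has all three properties. Since $n\neq4$, any two blocks together form a strict majority. Unless stated otherwise, $I$ reports $adbc$ and $K$ reports $cadb$.

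\medskip\noindent
\textbf{Claim 1:} \emph{If $J$ reports $bcad$, the outcome is $p=\frac13(a+b+c)$. If $J$ reports $dbca$, it is $p'=\frac13(a+c+d)$.}

Let $p=f(adbc,bcad,cadb)$. Here $a$ Pareto-dominates $d$, and this remains true when one block copies the ranking of another. Block $I$ obtains $b$ by copying $J$, block $J$ obtains $c$ by copying $K$, and block $K$ obtains $a$ by copying $I$. As $p(d)=0$, Lemma~\ref{lem:sp}\emph{(ii)} and \eqref{eq:deg} give $p(a)\geq p(c)$, $p(b)\geq p(a)$, and $p(c)\geq p(b)$, which determines $p$. In $(adbc,dbca,cadb)$, alternative $d$ Pareto-dominates $b$, and the same argument applies with $d$ in place of $b$.

\medskip\noindent
\textbf{Claim 2:} \emph{If each voter in $J$ reports $bdca$ or $dbca$, the outcome $q$ satisfies $q(b)=0$.}

Suppose first that $q(c)=0$. Let the voters in $K$ switch one at a time to $adbc$, which ends with outcome $a$. Each switch only moves $c$ from the top to the bottom. For consecutive outcomes $s$ and $s'$, strategyproofness in both directions thus gives
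\[
0\leq\phi_{cadb}(s,s')-\phi_{adbc}(s,s')=2\bigl(s(c)-s'(c)\bigr).
\]
So $c$ keeps probability $0$, and by Lemma~\ref{lem:sp}\emph{(ii)} block $K$ weakly prefers $q$ to $a$. This means $q(d)+q(b)\leq q(c)=0$.

It remains to rule out that $q(b)$ and $q(c)$ are both positive. In that case, \eqref{eq:shift} gives the following gains.
\[
\begin{array}{l|cccc}
 & adbc & cadb & bdca & dbca\\ \hline
b\to d & \epsilon & \epsilon & -\epsilon & \epsilon\\
a\to d\quad\text{if }q(a)>0 & -\epsilon & -\epsilon & {>\epsilon} & {>\epsilon}\\
c\to d\quad\text{if }q(a)=0 & {>\epsilon} & -\epsilon & \epsilon & {>\epsilon}
\end{array}
\]
Combining the first shift with whichever of the other two applies yields a lottery that dominates $q$. This proves the claim.

\medskip
Now let $q=f(adbc,bdca,cadb)$. By Claim~2, Lemma~\ref{lem:sp}\emph{(ii)} applies when $J$ switches from $bdca$ to $dbca$, and also when it switches back. Both rankings order $\{a,c,d\}$ as $dca$, so $u_{dca}(q)=u_{dca}(p')=1$. Hence $q(b)=0$ and $q(a)=q(d)=t$ for some $t\in[0,\frac12]$.

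Let $r$ be the outcome when one voter in $J$ reports $bcad$ and the other, if there is one, reports $bdca$. Strategyproofness for the first voter gives $\phi_{bdca}(r,q)\leq0$. Moreover, $\phi_{bdca}(r,p)\geq0$, either by strategyproofness for the second voter or because $r=p$. By \eqref{eq:deg}, these two inequalities read
\[
\frac{r(b)}{1-t}+r(d)\;\leq\; r(a)\;\leq\; r(b)+\frac{r(d)}{2}.
\]
If $t>0$, they force $r(b)=r(d)=r(a)=0$, so $r=c$. If $t=0$, then $q=c$. Either way, $c$ is the outcome at a profile in which $I$ ranks $c$ last and $J$ ranks $b$ first. By Lemma~\ref{lem:sp}\emph{(i)}, the outcome is still $c$ after $I$ moves $b$ to the top, contradicting the absolute winner property.
\end{proof}

The main theorem follows once the absolute winner property is derived from its axioms.

\begin{theorem}\label{thm:main}
If $m\geq4$, $n\geq3$, and $n\neq4$, no anonymous and neutral SDS is both \pc-efficient and \pc-strategyproof.
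\end{theorem}
\begin{proof}
Suppose $f$ satisfies all four axioms. For $x\neq a$, an \emph{$x$-profile} is one in which $k$ voters rank $x$ first and $a$ second, and all others rank $a$ first. Its outcome is supported on $\{a,x\}$, because $a$ Pareto-dominates the other two alternatives. The probability of $x$ is the same number $g_x$ in all $x$-profiles. Indeed, by anonymity we may fix the $k$ voters and then pass between $x$-profiles one voter at a time. Each voter keeps his order of $a$ and $x$, so a change of outcome would be a manipulation in one of the two directions.

Let $p=f(bacd,abcd,cabd)$, so $p(d)=0$. In all applications of Lemma~\ref{lem:sp}\emph{(ii)} below, $b$ Pareto-dominates $d$. If $p(b)$ and $p(c)$ were both positive, the shifts $b\to a$ and $c\to a$ would together leave $I$ and $K$ indifferent and benefit $J$. So one of the two is $0$.

Suppose $p(c)=0$. Block $K$ can create a $b$-profile by reporting $abcd$, so Lemma~\ref{lem:sp}\emph{(ii)} gives $p(b)\leq g_b$. In the $c$-profile $(abcd,abcd,cabd)$, block $I$ can obtain $p$ by reporting $bacd$. Lemma~\ref{lem:sp}\emph{(ii)} with the utility $u_{abc}$ therefore gives
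\[
\frac{1-g_c}{g_c}\geq\frac1{p(b)}\geq\frac1{g_b}.
\]
The case $p(b)=0$ is symmetric, since all we used about $J$ is that it ranks $a$ first. Thus
\begin{equation}\label{eq:far}
\frac1{g_c}\geq\frac1{g_b}+1\qquad\text{or}\qquad\frac1{g_b}\geq\frac1{g_c}+1.
\end{equation}
Neutrality gives $g_b=g_c$, so \eqref{eq:far} forces $g_b=0$.

Hence $f(bacd,abcd,abcd)=a$. If $I$ now reports $bcda$, the outcome is supported on $\{a,b\}$ because $b$ Pareto-dominates $c$ and $d$, and by Lemma~\ref{lem:sp}\emph{(ii)} it is still $a$. By Lemma~\ref{lem:sp}\emph{(i)}, the outcome is then $a$ at every profile in which $J\cup K$ ranks $a$ first. By anonymity, any $n-k$ voters can take the place of $J\cup K$. Since $a$ was arbitrary, $f$ has the absolute winner property, which contradicts Lemma~\ref{lem:awp}.
\end{proof}

This completes the proof of the theorem of BLS. Neutrality entered only in passing from \eqref{eq:far} to $g_b=0$. It can be replaced by an argument in the spirit of the field-expansion step in proofs of Arrow's theorem.

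\begin{theorem}\label{thm:anon}
If $m\geq4$, $n\geq3$, and $n\neq4$, no anonymous SDS is both \pc-efficient and \pc-strategyproof.
\end{theorem}
\begin{proof}
In the notation of the previous proof, it suffices to show $g_b=0$ without neutrality. Let
\[
r=f(bcad,acbd,acbd)\qquad\text{and}\qquad s=f(bcad,abcd,abcd).
\]
By Pareto-dominance, $s$ is supported on $\{a,b\}$. We apply Lemma~\ref{lem:sp}\emph{(ii)} three times, with $d$ ranked last throughout.
\begin{itemize}
\item In the first profile, $I$ can create a $c$-profile by reporting $cabd$, so $u_{bca}(r)\geq g_c$.
\item In the same profile, $J\cup K$ can obtain $s$. Its utility is $u_{acb}=1/u_{bca}$, so $u_{bca}(r)\leq u_{bca}(s)$.
\item In the $b$-profile $(bacd,abcd,abcd)$, block $I$ can obtain $s$, so $s(b)\leq g_b$.
\end{itemize}
Together, $g_c\leq s(b)/(1-s(b))\leq g_b/(1-g_b)$, that is,
\begin{equation}\label{eq:near}
\frac1{g_b}\leq\frac1{g_c}+1.
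\end{equation}
The names of the alternatives played no role in deriving \eqref{eq:far} and \eqref{eq:near}, so both hold for every ordered pair of distinct alternatives in $\{b,c,d\}$. If $g_b>0$, then by \eqref{eq:near} the numbers $1/g_b$, $1/g_c$, and $1/g_d$ are finite and any two differ by at most $1$. By \eqref{eq:far}, any two differ by at least $1$. No three real numbers have all pairwise distances equal to $1$, so $g_b=0$.
\end{proof}

\begin{remark}
The assumption $n\neq4$ is used only in Lemma~\ref{lem:awp}, where $I\cup K$ must be a strict majority. Our derivations of the absolute winner property also apply to four voters.
\end{remark}

\begin{remark}
The bound $m\geq4$ cannot be lowered: for $m=3$, BLS (Proposition~3) construct an SDS that is anonymous, neutral, \pc-efficient, and \pc-strategyproof. Nor can anonymity be dropped from Theorem~\ref{thm:anon}, as dictatorships show.
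\end{remark}

\section{Conclusion}

The conflict between \pc-efficiency and \pc-strategyproofness can be derived almost entirely on three alternatives, where \pc{} preferences have a utility function and blocks of voters act as individuals. Lotteries on four alternatives are compared only in Claim~2 and in the last two inequalities of Lemma~\ref{lem:awp}. Arranging the proof this way removes the separate treatment of odd and even electorates, adds the case of six voters, and shows that neutrality is unnecessary. We leave open the case of four voters, which BLS also exclude, and their question of whether anonymity can be relaxed to non-dictatorship.

\end{document}
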